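\documentclass[twocolumn,pra]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Bragg spectroscopy of an interacting condensate with unknown acceleration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Acceleration broadens the Bragg spectrum of a Bose-Einstein condensate. We show that the stationary response can be recovered even when the motion is unknown and changes from run to run. The grating phase is randomized during the pulse, and the mean square photon transfer is recorded. For an interacting $N$-body gas in a three-dimensional harmonic trap, this signal becomes independent of the motion at any intensity. For weak pulses it gives the modulus of the rest-frame density response function, and a spectrum with Fourier-limited resolution. We derive explicit error bounds, which are uniform in $N$ for smooth interactions in the mean-field regime. Mean signals cannot achieve this for any choice of pulse.
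\end{abstract}
\maketitle

\section{\label{intro}Introduction}

Bragg scattering is a standard probe of the momentum distribution and excitations of a Bose-Einstein condensate \cite{stenger,zambelli,blakie}. Its velocity selectivity also makes it sensitive to motion of the whole cloud. Geursen, Thomas, and Wilson \cite{geursen} demonstrated this using micro-motion in a time-averaged orbiting potential (TOP) trap. They found a strongly broadened spectrum, which they explained by frequency modulation of the grating in the condensate frame \cite{cristiani}. Their model omitted collisions, and current noise and vibration limited their resolution to about $1$~kHz, four times the intrinsic Doppler width. Challis and Ballagh \cite{challis} extended the theory to general trajectories. Their analytic treatment keeps two momentum states and omits interactions and confinement, which they studied numerically. Both works take the trajectory as given and calculate the distortion.

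Here we remove the distortion without knowing the trajectory. We assume only an upper bound on the speed, and we retain the interactions, the trap, and all diffraction orders. We first obtain the many-body form of the side-band spectrum, and show that mean signals cannot in general separate motion from internal broadening. Our main result is that the mean \emph{square} signal of a randomly phased pulse can do so.

Several earlier ideas are related. Fluctuations produced by randomly phased pulse pairs reveal atomic coherences \cite{coin}, and noisy pulses are used in Raman spectroscopy \cite{xu,tollerud}. Contrast and conjugate atom interferometers reject vibration when measuring a recoil phase \cite{gupta,chiow}. We add a measurement of the many-body response function under arbitrary acceleration, with controlled errors at finite intensity, bandwidth, and atom number. The work is entirely theoretical.

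\section{\label{background}Condensate motion and the mean Bragg spectrum}

We begin with the model and with what can be learned from mean signals. Consider $N$ bosons of mass $m$ with
\begin{equation}
H_{\rm lab}=H_0-\mathbf{g}(t)\cdot\sum_j\mathbf{r}_j
+\hbar[f(t)\rho+f^*(t)\rho^\dagger],
\end{equation}
where $\rho=\sum_je^{iqx_j}$. The Hamiltonian $H_0$ contains the kinetic energy, an even pair potential $v(\mathbf{r}_i-\mathbf{r}_j)$, and a harmonic trap with frequency $\omega_x$ along its principal axis $x$. The pulse occupies $0<t<T$, and a conventional pulse has $f=\frac12V(t)e^{-i\delta t}$. The force $\mathbf{g}$ is arbitrary. A rotating force gives the TOP trap model of Ref.~\cite{challis}.

Let $\mathbf{r}_c(t)$ be a classical trajectory in the trap under this force. Substitute
\[
\Psi_{\rm lab}(\{\mathbf{r}_j\})=
e^{im\dot{\mathbf{r}}_c\cdot\sum_j\mathbf{r}_j/\hbar}\,
\Psi(\{\mathbf{r}_j-\mathbf{r}_c\}).
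\]
The interaction is unchanged, and the linear terms cancel by Newton's equation. This is the harmonic potential theorem \cite{dobson,wu}. Apart from a scalar, it leaves
\begin{equation}\label{frame}
H=H_0+\hbar[F(t)\rho+F^*(t)\rho^\dagger],\qquad F=fe^{i\phi},
\end{equation}
with $\phi=qx_c$. Mirror vibrations add to $\phi$. In this frame the gas starts in the ground state or a thermal state of $H_0$, with expectation values $\langle\cdots\rangle$.

Our signal is the net number of photons transferred between the beams, divided by $N$. When the diffraction orders are resolved, it is the mean order of the atoms relative to the parent cloud. For a weak pulse this is the fraction in order $+1$ minus that in order $-1$. It can also be measured on the light \cite{pino}.

To describe it, replace $f$ by $fe^{i\theta}$ and let $n=-i\partial_\theta$ count the transfers, starting from $n=0$. The Heisenberg equation gives $n(T)=n(0)+NY$, where
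\begin{equation}\label{Y}
Y=Z+Z^\dagger,\qquad Z=-\frac iN\int_0^TF(t)\rho_F(t)\,dt,
\end{equation}
and $\rho_F(t)$ evolves under Eq.~(\ref{frame}). Since $n(0)$ annihilates the initial state, the first two moments of the signal are $\langle Y\rangle$ and $\langle Y^2\rangle$, averaged over $\theta$. Projection noise is therefore included.

We will use the Kubo expansion about an arbitrary drive,
\begin{multline}\label{kubo}
\rho_{F+\delta F}(t)=\sum_{j\ge0}i^j\int_{t>t_1>\dots>t_j>0}dt_1\cdots dt_j\\
\times[h(t_j),\dots[h(t_1),\rho_F(t)]\dots],
\end{multline}
where $h=\delta F\rho_F+\text{H.c.}$ It converges because $\rho$ is bounded. Writing $\rho(t)$ for the undriven operator, the second-order part of $Y$ is
\begin{multline}\label{Y2}
Y_2=\frac1N\iint F^*(t)F(t')[\rho^\dagger(t),\rho(t')]\\
+\Big\{\frac1N\iint_{t'<t}F(t)F(t')[\rho(t'),\rho(t)]+\text{H.c.}\Big\}.
\end{multline}

Define the response function of the stationary gas by
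\begin{equation}\label{K}
K(\tau)=\frac{\langle[\rho^\dagger(\tau),\rho]\rangle}{N}
=\int A(\omega)e^{-i\omega\tau}d\omega .
\end{equation}
Here $A(\omega)=S(q,\omega)-S(-q,-\omega)$, and $S$ is the dynamic structure factor per atom. Parity and detailed balance make $A$ odd, and nonnegative for $\omega>0$. At zero temperature $A=S$ for $\omega>0$. The $f$-sum rule is $\int_0^\infty\omega A\,d\omega=\omega_R\equiv\hbar q^2/2m$ \cite{zambelli}. Hence $\chi=iK/2$ is real and continuously differentiable, with
\begin{equation}\label{fsum}
\chi(0)=0,\qquad\dot\chi(0)=\omega_R,\qquad|\dot K|\le2\omega_R .
\end{equation}

The average over $\theta$ removes all odd orders and the second line of Eq.~(\ref{Y2}). The leading mean signal is thus
\begin{equation}\label{mean}
\bar Y=\int A(\omega)|\hat F(\omega)|^2d\omega,\qquad
\hat F=\int_0^TFe^{i\omega t}dt .
\end{equation}
Micro-motion has $\phi=\beta\cos\omega_Tt$, so that $\hat F(\omega)=\sum_ni^nJ_n(\beta)\hat f(\omega+n\omega_T)$. This is the side-band model of Ref.~\cite{geursen}, with collisions and collective excitations contained in $A$.

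If the motion has a known period $T_0=2\pi/\omega_T$, then for any amplitude and waveform
\begin{equation}\label{fold}
\sum_n\bar Y(\delta+n\omega_T)=\sum_n\bar Y_{\rm rest}(\delta+n\omega_T).
\end{equation}
Indeed, the amplitudes $\hat F(\omega)$ at these detunings are the Fourier integrals over one period of
\[
\tfrac12e^{i\phi(t)}\sum_lV(t+lT_0)e^{i(\omega-\delta)(t+lT_0)},
\]
and $\phi$ drops out of Parseval's identity. This is the analog of folding spinning side-bands in magnetic resonance \cite{maricq}.

For general motion, no treatment of mean signals can succeed. An ideal Bose gas at inverse temperature $b$ has the one-body density matrix $\sum_{l=1}^N(\mathcal{Z}_{N-l}/\mathcal{Z}_N)e^{-lbH_1}$, where $H_1$ is the oscillator Hamiltonian and $\mathcal{Z}_N$ the partition function. Each term is a positive mixture of coherent states \cite{glauber}. A pure condensate with a suitably distributed random dipole oscillation therefore has the same averaged one-body density matrix. For ideal atoms $Y$ is a one-body operator. The two systems consequently give identical mean signals for every pulse and every intensity.

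\section{\label{pulse}Details of the pulse}

Divide the pulse into $L$ intervals $I_k$ of length $\Delta=T/L$, with midpoints $t_k$, and set
\begin{equation}\label{scramble}
f(t)=\zeta_k/\Delta,\qquad\zeta_k=a_ke^{i\theta_k}\qquad(t\in I_k).
\end{equation}
The amplitudes $a_k\ge0$ are chosen freely, with $\sum_ka_k^2\le P$. The phases are uniform, mutually independent, and independent of the motion. They are redrawn in each run, and $\mathbb{E}$ denotes their average. The measured quantity is
\begin{equation}
D=\mathbb{E}\langle Y^2\rangle .
\end{equation}
Of the motion we assume only that its Doppler shift obeys $|\dot\phi|\le W$.

We write $\|O\|$ for the operator norm and $\|O\|_2=(\mathbb{E}\langle O^\dagger O\rangle)^{1/2}$. Four numbers control the errors. The first accounts for the finite interval length:
\begin{equation}\label{kappa}
\kappa=\min\Big\{\Delta\big(\omega_R+\tfrac12WK_m\big),\,
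\frac{\Delta^2}{12}\!\int\!|A|(W+|\omega|)^2d\omega\Big\},
\end{equation}
where $K_m=\max_{|\tau|\le T}|K|\le2\omega_RT$. The second, $s=\|\rho/N\|_2$, is the density modulation present before the pulse. The third, $\epsilon$, is the supremum over $t,t'\in[0,T]$ of $\|O\|_2$ for
\begin{equation}\label{eps}
O=\frac{[\rho^\dagger(t),\rho(t')]}N-K(t-t'),\qquad
O=\frac{[\rho(t),\rho(t')]}N,
\end{equation}
and their adjoints. The fourth, $\Lambda$, bounds the first three susceptibilities per atom:
\begin{equation}\label{Lambda}
\|[\rho_F^\pm(t_j),\dots[\rho_F^\pm(t_1),\rho_F(t)]\dots]\|\le N\Lambda .
\end{equation}
This is required for $j=1,2,3$, every drive, and any times $T\ge t\ge t_1\ge\dots\ge t_j\ge0$. Here $\rho^+=\rho$ and $\rho^-=\rho^\dagger$, and we define $\zeta^\pm$ likewise. A finite $\Lambda$ exists for every interaction, since $\|\rho\|\le N$.

\section{\label{results}Results and Discussion}

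We state three results, describe the spectrum they give, and then derive them.

First, the motion disappears from the signal at any intensity. If $D_{\rm rest}$ is the signal for $\phi=0$, then for every $P$
\begin{equation}\label{immune}
\big|\sqrt D-\sqrt{D_{\rm rest}}\big|\le
W\Delta\big[\sqrt P+22\Lambda(P+P^2)\big].
\end{equation}

Second, the response function survives. Define
\begin{equation}\label{D0}
D_0=\sum_{k,l}a_k^2a_l^2\,|K(t_k-t_l)|^2 .
\end{equation}
For $P\le1$,
\begin{equation}\label{main}
\frac{|\sqrt D-\sqrt{D_0}|}{P}\le
\sqrt2\,\kappa+2\epsilon+s\sqrt{\frac2P}+36\Lambda\sqrt P .
\end{equation}
Both bounds hold for each allowed trajectory. They therefore also hold when $D$ is averaged over runs with different trajectories.

Third, the errors do not grow with atom number in the mean-field regime. Suppose $v(\mathbf{r})=\int\tilde v(\mathbf{k})e^{i\mathbf{k}\cdot\mathbf{r}}d^3k$, and put $\lambda=(N/\hbar)\int|\tilde v|\,d^3k$. We may then take
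\begin{equation}\label{Lbound}
\Lambda=8e^{124\lambda T}.
\end{equation}
Let $d$ be the noncondensed fraction and $p_0$ the \emph{rms} momentum of one atom along $x$. For $\omega_xT<\pi$,
\begin{equation}\label{eta}
s,\epsilon\le\eta\equiv2\Lambda\Big[\Big(\frac1N+2\sqrt d\Big)^{1/2}
+\frac{p_0}{\hbar q\cos(\omega_xT/2)}\Big].
\end{equation}
For example, $d=O(1/N)$ in the ground state when $(N-1)v$ is a fixed bounded, nonnegative potential with nonnegative Fourier transform \cite{grech}.

At fixed $\lambda T$, the choice $P=\eta$ makes the error in Eq.~(\ref{main}) at most $\sqrt2\kappa+O(\sqrt\eta)$. It tends to zero for short intervals and a large, nearly pure condensate whose momentum width is small compared with $\hbar q$. The size of the motion enters only through $W\Delta$.

\emph{The spectrum.} Modulate the envelope as
\[
a_k^2=\frac{P}{2L}[1+\cos(\Omega t_k+\alpha)],
\]
and average over $\alpha=0,\pi/2,\pi,3\pi/2$. Equation~(\ref{main}) survives this average by the triangle inequality. Inserting Eq.~(\ref{K}) into Eq.~(\ref{D0}), and using the oddness of $A$, gives
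\begin{equation}
D_0(\Omega)=\tfrac14P^2\big[G(0)+\tfrac12G(\Omega)\big],
\end{equation}
where
\begin{multline}\label{G}
G(\Omega)=\int_0^\infty\!\!\int_0^\infty d\omega\,d\omega'A(\omega)A(\omega')
\big[2\Phi(\Omega-\omega+\omega')\\
-\Phi(\Omega-\omega-\omega')-\Phi(\Omega+\omega+\omega')\big]
\end{multline}
and $\Phi(x)=\sin^2(xT/2)/[L\sin(x\Delta/2)]^2$.

A narrow Bragg line at $\omega_0$ thus produces a dip at $\Omega=2\omega_0$. Its shape is the stationary line convolved with itself and with $\Phi$. Self-convolution doubles each cumulant, so the mean-field shift and the intrinsic width are both retained. As $\Delta\to0$, $\Phi$ becomes the usual resolution function of a rectangular pulse of length $T$. There are no side-bands and no motional broadening.

The response can also be read one delay at a time. With $a_k^2=a_l^2=P/2$ and all other amplitudes zero,
\begin{equation}\label{two}
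\sqrt{D_0}=\sqrt2\,P\,|\chi(t_k-t_l)|.
\end{equation}
This is the pulse-pair arrangement of Ref.~\cite{coin}, and Eq.~(\ref{main}) bounds its error uniformly in the delay. By Eq.~(\ref{fsum}), $\chi$ starts positive, and it changes sign at each simple zero. If its zeros in $(0,T)$ are simple, $|\chi|$ therefore fixes $\chi$ on $[0,T]$. Equation~(\ref{mean}) then gives the stationary spectrum for every weak pulse of duration up to $T$.

\emph{Derivation of Eq.~(\ref{immune}).} Write $\zeta^{(k)}=(\zeta_1,\dots,\zeta_k,0,\dots,0)$. Causality gives
\begin{equation}\label{Rk}
Z=-i\sum_k\zeta_kR_k(\zeta^{(k)}),\quad
R_k=\frac1{N\Delta}\int_{I_k}e^{i\phi}\rho_F\,dt .
\end{equation}
Let $\partial_l^\pm=\partial/\partial\zeta_l^\pm$. By Eq.~(\ref{kubo}), a derivative of $R_k$ is an average of time-ordered nested commutators over the intervals involved, divided by $N$. All derivatives of orders one to three thus have norm at most $\Lambda$.

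We need two facts about random phases. The first is that terms $\zeta_k^\pm O_k^\pm(\zeta^{(k-1)})$ with different labels $(k,\pm)$ are orthogonal with respect to $\|\cdot\|_2$. This follows by averaging over the latest phase.

The second allows $O_l$ to depend on all the $\zeta$. If the $O_l$ and their first derivatives have norm at most $c$, then
\begin{equation}\label{sum}
\Big\|\sum_l\zeta_lO_l\Big\|_2\le c\gamma,\qquad\gamma=\sqrt P+4P,
\end{equation}
and similarly with $\zeta_l^*$. To see this, set $\zeta_l=0$ inside $O_l$, at a total cost of at most $2cP$. The diagonal terms of the squared norm sum to at most $c^2P$. In a cross term $(l,j)$ we may subtract $O_l|_{\zeta_j=0}$ from $O_l$, and $O_j|_{\zeta_l=0}$ from $O_j$, because the subtracted parts average to zero. That term is then at most $4c^2a_l^2a_j^2$. The total is at most $2cP+c(P+4P^2)^{1/2}\le c\gamma$.

Now absorb $\phi(t_k)$ into $\theta_k$, which leaves the distribution of the phases unchanged. The remaining phase $\psi(t)=\phi(t)-\phi(t_k)$ obeys $|\psi|\le w\equiv W\Delta/2$. Replace it by $u\psi$, so that $0\le u\le1$ interpolates between rest and motion. Differentiation gives
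\[
R_k'\equiv\partial_uR_k=O_{k0}+\sum_{l\le k,\pm}\zeta_l^\pm O_{kl}^\pm .
\]
The first term comes from the explicit phase in Eq.~(\ref{Rk}). Its norm is at most $w$, and its first derivatives are at most $w\Lambda$. The other terms come from Eq.~(\ref{kubo}) with one factor of $\psi$. Hence $O_{kl}^\pm$ and its first two derivatives are at most $w\Lambda$. Equation~(\ref{sum}) yields
\begin{align*}
\|R_k'(\zeta^{(k-1)})\|_2&\le w(1+2\Lambda\gamma),\\
\|R_k'(\zeta^{(k)})-R_k'(\zeta^{(k-1)})\|_2&\le4a_kw\Lambda(1+\gamma).
\end{align*}
In the second line, $O_{k0}$ and the pair of terms $l=k$ each contribute $2a_kw\Lambda$. For $l<k$ we used Eq.~(\ref{sum}) at fixed $\zeta_k$, with $c=2a_kw\Lambda$.

Summing over $k$, with orthogonality for the first line and the triangle inequality for the second, we find
\begin{align*}
\|\partial_uZ\|_2&\le w\big[\sqrt P(1+2\Lambda\gamma)+4\Lambda P(1+\gamma)\big]\\
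&\le w\big[\sqrt P+22\Lambda(P+P^2)\big].
\end{align*}
The same argument applies to $Z^\dagger$. Since $\sqrt D=\|Y\|_2$, integration over $u$ proves Eq.~(\ref{immune}).

\emph{Derivation of Eq.~(\ref{main}).} We return to the original phases. A direct Taylor estimate would involve $\sum_ka_k$, which diverges as $\Delta\to0$ for an extended pulse. We instead switch on one interval at a time. If the first two derivatives of $O$ are bounded by $\Lambda$, then
\begin{equation}\label{step}
O(\zeta^{(l)})-O(\zeta^{(l-1)})
=\sum_\pm\zeta_l^\pm\partial_l^\pm O(\zeta^{(l-1)})+r_l,
\end{equation}
with $\|r_l\|\le2\Lambda a_l^2$. Summation and orthogonality give
\begin{equation}\label{first}
\|O(\zeta^{(j)})-O(0)\|_2\le\Lambda(\sqrt{2P}+2P)\le4\Lambda\sqrt P .
\end{equation}
Sum Eq.~(\ref{step}) for $O=R_k$, and apply Eq.~(\ref{first}) to each $\partial_l^\pm R_k$. It follows that $R_k(\zeta^{(k-1)})$ differs from its first-order Taylor polynomial by at most
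\[
\sqrt{2P}\cdot4\Lambda\sqrt P+2\Lambda P\le8\Lambda P .
\]

Next insert Eq.~(\ref{step}) with $l=k$ into Eq.~(\ref{Rk}). The part of $Z$ beyond second order has three pieces. The remainders just estimated contribute at most $8\Lambda P^{3/2}$, by orthogonality. The differences $\partial_k^\pm R_k(\zeta^{(k-1)})-\partial_k^\pm R_k(0)$ contribute at most $2P\cdot4\Lambda\sqrt P$. The $r_k$ contribute at most $2\Lambda\sum_ka_k^3\le2\Lambda P^{3/2}$. Including $Z^\dagger$, we have
\begin{equation}\label{rem}
\|Y-Y_1-Y_2\|_2\le36\Lambda P^{3/2}.
\end{equation}
The first-order term $Y_1=-i\sum_k\zeta_kR_k(0)+\text{H.c.}$ obeys $\|Y_1\|_2\le s\sqrt{2P}$.

The operator $Y_2$ in Eq.~(\ref{Y2}) is a combination of four families of mutually orthogonal monomials: the constant, $\zeta_k^*\zeta_l$ with $k\ne l$, $\zeta_k\zeta_l$ with $l\le k$, and $\zeta_k^*\zeta_l^*$ with $l\le k$. Replace the first commutator by $NK$ and drop the other two. By Eq.~(\ref{eps}), each family contributes at most $\epsilon^2P^2$ to the squared error, so
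\begin{equation}\label{Y2b}
\Big\|Y_2-\sum_{k,l}\zeta_k^*\zeta_lK_{kl}\Big\|_2\le2\epsilon P .
\end{equation}
Here $K_{kl}$ is the average of $e^{-i[\phi(t)-\phi(t')]}K(t-t')$ over $I_k\times I_l$.

There are real numbers $\phi_k$ such that
\begin{equation}\label{Kkl}
|K_{kl}-e^{-i(\phi_k-\phi_l)}K(t_k-t_l)|\le\kappa .
\end{equation}
For the first expression in Eq.~(\ref{kappa}), take $\phi_k=\phi(t_k)$. The averaged function has slope at most $2\omega_R+WK_m$ in each variable, and $|t-t_k|$ has mean $\Delta/4$. For the second, let $\phi_k$ be the mean of $\phi$ on $I_k$. Averaging then multiplies $A(\omega)$ in Eq.~(\ref{K}) by $c_k^*c_l$, where $c_k$ is the mean of $e^{iy}$ and $y=\phi-\phi_k+\omega(t-t_k)$. This $y$ has zero mean and mean square at most $(W+|\omega|)^2\Delta^2/12$. Thus $|c_k|\le1$ and $|c_k-1|\le(W+|\omega|)^2\Delta^2/24$, which gives the second expression.

With a further error of at most $\sqrt2\kappa P$, the sum in Eq.~(\ref{Y2b}) is therefore
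\begin{equation}\label{Y0}
Y_0=\sum_{k,l}\xi_k^*\xi_lK(t_k-t_l),\qquad\xi_k=\zeta_ke^{i\phi_k}.
\end{equation}
The $\xi_k$ have the same joint distribution as the $\zeta_k$. Since $K(0)=0$, we have $\mathbb{E}Y_0^2=D_0$. Adding the four errors proves Eq.~(\ref{main}).

\emph{Derivation of Eqs.~(\ref{Lbound}) and (\ref{eta}).} Our argument is in the spirit of the mean-field commutator bound of Erd\H{o}s and Schlein \cite{erdos} and the lattice multi-commutator bounds of Ref.~\cite{bru}. We work on the full $N$-particle tensor product.

Consider sums $B=\sum_ib_i$, with $b_i$ acting on atom $i$ and $\sum_i\|b_i\|\le N$. Call such a sum regular if every $\|b_i\|\le1$. Define $|O|_J$ as the supremum of $\|[B_j,\dots[B_1,O]\dots]\|$ over $1\le j\le J$, with at most one $B$ not regular. Then
\begin{equation}\label{semi}
|\rho^\pm/N|_J\le2^J,\qquad|[\rho^\pm,O]|_{J-1}\le|O|_J .
\end{equation}

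One-body evolution, including the drive, preserves $|O|_J$. In the corresponding interaction picture the generator is, up to a constant,
\[
U(t)=\frac1{2\hbar}\int\tilde v(\mathbf{k})\,
\rho_{\mathbf{k}}^\dagger(t)\rho_{\mathbf{k}}(t)\,d^3k,
\]
where each density component $\rho_{\mathbf{k}}(t)$ is regular. As a function of the initial time, an evolved observable obeys $\dot O=-i[U,O]$. Let $\mathcal{C}$ denote the $j$ nested commutators, and $\mathcal{C}_\sigma$ those in a subset $\sigma$. The Leibniz rule gives
\[
\mathcal{C}\dot O=-i[U,\mathcal{C}O]
-i\sum_{\sigma\ne\emptyset}[\mathcal{C}_\sigma U,\mathcal{C}_{\sigma^c}O].
\]
The first term generates a norm-preserving flow. In the second, $\mathcal{C}_\sigma(\rho_{\mathbf{k}}^\dagger\rho_{\mathbf{k}})$ consists of $2^{|\sigma|}$ terms of the form $2^{|\sigma|}BB'$. At most one of $B$, $B'$, and the sums in $\sigma^c$ is not regular. Hence $\|[BB',\mathcal{C}_{\sigma^c}O]\|\le2N|O|_J$. Since $\sum_{\sigma\ne\emptyset}4^{|\sigma|}=5^j-1$, Gronwall's inequality shows that evolution for a time $t$ multiplies $|O|_J$ by at most
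\begin{equation}\label{growth}
e^{(5^J-1)\lambda|t|}.
\end{equation}
Alternating Eqs.~(\ref{growth}) and (\ref{semi}), starting from $\rho/N$ with $J=3$, proves Eq.~(\ref{Lbound}).

Now let $X$ be $\rho/N$, $[\rho^\pm(\tau/2),\rho(-\tau/2)]/N$ with $|\tau|\le T$, or an adjoint of these. The same estimates give $|X|_1\le4e^{26\lambda T}\le\Lambda$. Taking $B=Nb_j/\|b_j\|$, we find $\|[b_j,X]\|\le\Lambda\|b_j\|/N$ for every bounded operator on atom $j$.

We use the following result of Ref.~\cite{nsw}: if $\|[b,X]\|\le c\|b\|$ for all bounded $b$ on one tensor factor, then $X$ is within norm distance $c$ of an operator acting trivially on that factor. Let $E_j$ take the partial expectation of atom $j$ in the condensate orbital. It is a contraction and fixes such operators, so
\begin{equation}\label{local}
\|X-E_jX\|\le2\Lambda/N .
\end{equation}

As in the usual martingale proof of concentration, write $X$ as a scalar plus $\sum_jX_j$, with $X_j=E_1\cdots E_{j-1}(X-E_jX)$. Let $\Pi_j$ project atom $j$ onto the condensate orbital, so that $\langle1-\Pi_j\rangle=d$. We have $\Pi_jX_j\Pi_j=0$, and $X_l$ commutes with $\Pi_j$ for $l>j$. Therefore $\Pi_jX_j^\dagger X_l\Pi_j=0$, and the Cauchy-Schwarz inequality gives $|\langle X_j^\dagger X_l\rangle|\le2\sqrt d\,(2\Lambda/N)^2$. Adding the diagonal terms, and recalling that the mean minimizes the mean square deviation, we obtain
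\begin{equation}\label{var}
\|X-\langle X\rangle\|_2^2\le4\Lambda^2(N^{-1}+2\sqrt d).
\end{equation}

Two expectation values remain to be bounded. The total momentum $\mathcal{P}=\sum_jp_{x,j}$ oscillates at $\omega_x$ whatever the interaction, so $[\mathcal{P},\rho(t)]=\hbar q\cos(\omega_xt)\rho(t)$. For $X=[\rho(\tau/2),\rho(-\tau/2)]/N$ this implies
\[
2\hbar q\cos(\omega_x\tau/2)\langle X\rangle
=\sum_j\langle[p_{x,j},X-E_jX]\rangle .
\]
By Eq.~(\ref{local}) and Cauchy-Schwarz, the right side has modulus at most $4\Lambda p_0$. Similarly, $[p_x,e^{iqx}]=\hbar qe^{iqx}$ gives $|\langle\rho\rangle|/N\le2p_0/\hbar q$. Together with Eq.~(\ref{var}) and stationarity, these prove Eq.~(\ref{eta}).

\emph{Experimental requirements.} The parameters of Ref.~\cite{geursen} correspond to $\omega_R/2\pi=15.1$~kHz, $W/2\pi=8.5$~kHz, and $T=2.88$~ms. For a narrow line of unit weight, $\Delta=2~\mu$s gives $\kappa\simeq0.015$, compared with $K_m\simeq2$. The reported velocity and vibration noise adds only about $1$~kHz to $W/2\pi$. The modulated pulse with $P=0.1$ scatters on average about 5\% of the atoms into each first order. Its \emph{rms} depth is $V/2\pi\simeq0.9$~kHz, about twice the largest used in that experiment. These figures are estimates of scale. The constants involving $\Lambda$ are too conservative to certify an accuracy at this operating point.

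The main cost is repetition. A term of $\mathbb{E}Y_0^4$ survives only if its four index pairs $(k,l)$ form two cycles of length two (three arrangements) or one of length four (six arrangements). By Cauchy-Schwarz, each arrangement sums in absolute value to at most $D_0^2$. In the limit described by Eq.~(\ref{Y0}), $M$ runs at fixed amplitudes therefore give $D_0$ with relative standard error at most $\sqrt{8/M}$. For a narrow line the dip is about one quarter of the background, so of order $10^3$ runs per point are needed. The two-interval pulse gives a relative error of $1/\sqrt{2M}$, at the price of a much deeper grating.

\section{\label{conclusions}Conclusions}

We have shown that the response of a stationary interacting condensate can be measured while the condensate undergoes unknown acceleration. Mean signals can confuse such motion with temperature. The mean square signal of a randomly phased pulse rejects the motion at any intensity, and for weak pulses it retains the intrinsic line at the resolution set by the pulse length.

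Equations~(\ref{immune}) and (\ref{main}) hold for any pair interaction. We have proved that their constants are uniform in $N$ only for pair potentials with bounded $\lambda$, and the corresponding statement for contact interactions remains open. Recovering the sign of the response from its modulus assumes simple zeros. Finally, anharmonicity and changes of trap curvature alter the internal state of the gas, and this method does not remove their effects.

\end{document}
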